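\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{subsection}

\def\Acris{A_{\mathrm{cris}}}
\def\AcrisK{A_{\mathrm{cris},K}}
\def\Cp{\mathbf C_p}
\def\D{\mathbf D}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\OO{\mathfrak O}
\def\ag{\mathfrak a_G}
\def\bmu{\boldsymbol\mu}
\def\txi{\tilde\xi}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Spec{\operatorname{Spec}}
\def\lab#1{{\itshape #1. ---}\ \ignorespaces}
\let\eps\varepsilon
\let\phi\varphi

\begin{document}

\title[$p$-adic periods and ramification]
{$p$-adic periods and ramification \\ of finite flat group schemes}
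\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dieudonn\'e theory, $p$-adic periods, Abbes--Saito filtration}
\subjclass{14F30, 14L15, 11S15}

\begin{abstract}
Chambert-Loir showed that the kernel and the cokernel of the period map of
a finite locally free group scheme are killed by $t$. We replace $t$ by an
ideal depending on the group, and prove that the Teichm\"uller elements of
this ideal are determined by the Abbes--Saito conductor. Over a smooth base
with ramification index $e\leq p-1$, the ideal is the exact annihilator in
$A_{\mathrm{inf}}$; this fails for every $e\geq p$. The proof expresses the
whole upper ramification filtration in terms of periods, for groups killed
by any power of any prime $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article measures how far the period map of a given finite locally free
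group scheme is from being an isomorphism. The answer is given by the
ramification of the group.

Let $p$ be a prime and $K$ a complete discretely valued field of
characteristic $0$, with perfect residue field of characteristic $p$ and
absolute ramification index $e$. Let $\Cp$ be the completion of an algebraic
closure of $K$; valuations are normalized by $v(p)=1$. Let $R$ be a
$p$-adically complete domain, flat over $\OO_K$. As in \cite[3.1, 3.2]{CL},
$\tilde R$ is the integral closure of $R$ in an algebraic extension of its
fraction field that contains the maximal extension \'etale over $R[1/p]$,
and Frobenius is assumed surjective on $\tilde R/p$. The universal divided
power thickening $\Acris(\tilde R/R)$ is an algebra over
$A=W(\varprojlim\tilde R/p)$. We put $\varpi=(p,p^{1/p},\dots)$,
$\eps=(1,\zeta_p,\dots)$, $\mu=[\eps]-1$ and $t=\log[\eps]$. Finally, $G$ is
a finite locally free commutative $R$-group scheme killed by $p^n$, with
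Cartier dual $G'$ and crystalline Dieudonn\'e module $D(G)$. Its period map is
$$\Phi_G:\Acris(\tilde R/R)\otimes_\Z G(\tilde R)\longrightarrow
\Hom\bigl(D(G),\Acris(\tilde R/R)\otimes\Q_p/\Z_p\bigr).$$

The earlier results that concern us are of three kinds.
\begin{enumerate}
\item[(a)] \lab{Crystalline periods}
Chambert-Loir \cite[Th\'eor\`eme 3.6]{CL} proved that $t$ kills the kernel and
the cokernel of $\Phi_G$. The analogue for Barsotti--Tate groups over $\OO_K$
is due to Faltings \cite[Theorem 7]{Fal}; see Chen \cite{Chen} and Kim
\cite{Kim} for other bases.
\item[(b)] \lab{Periods in $A_{\mathrm{inf}}$}
By the work of Lau \cite{Lau} and Ansch\"utz--Le Bras \cite{ALB}, Dieudonn\'e
modules descend to $A$, where $\mu$ plays the role of $t$ (compare
\cite[\S4.3]{BMS}). As in (a), the bound does not depend on the group.
\item[(c)] \lab{Ramification}
Abbes, Saito and Mokrane \cite{AS,AM} defined an upper ramification
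filtration $(G^j)_{j>0}$; its last break is the conductor $c(G)$. For groups
\emph{killed by $p$}, it is dual to the lower filtration of $G'$ (Tian
\cite{Ti10}, Fargues \cite{Far}), and Hattori \cite{Ha12,Ha14} computed it from
the Breuil--Kisin module. For groups killed by $p^n$, \cite{Ha14} describes the
\emph{lower} filtration. We know of no such description of the upper one.
\end{enumerate}

Let $\ag\subset A$ be the ideal of those $w$ whose product with every period
of $G'$, taken in the absolute ring $\Acris/p^n$, is divisible by $t$. For a
general $R$, let $c(G)$ be the supremum of the conductors at the points of
rank one. We prove the following, for all $p$ and $n$.
\begin{enumerate}
\item[(a$'$)] \lab{The annihilator}
The ideal $\ag$ kills the kernel and the cokernel of $\Phi_G$
(Theorem~\ref{theo:ann}). It contains $(\mu,p^n)$, which gives back (a). For
$R=\OO_K$ it is strictly larger, unless $\bmu_{p^n}$ is a direct factor of $G$
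over $\OO_{\Cp}$ (Proposition~\ref{prop:t}).
\item[(b$'$)] \lab{The conductor}
One has
$$c(G)=\inf\{\,j\in\Q_{>0}\;:\;[\varpi^j]\in\ag\,\}.$$
Thus \emph{the kernel and the cokernel of $\Phi_G$ are killed by $[\varpi^j]$
for every $j>c(G)$}, and also for $j=c(G)$ when $R=\OO_K$
(Corollary~\ref{coro:cond}). This comes from our main result,
Theorem~\ref{theo:AS}, which describes every $G^j$ in terms of periods.
\item[(c$'$)] \lab{Optimality}
If $e\leq p-1$ and $R$ is formally smooth over $\OO_K$, the kernel and the
cokernel both have annihilator exactly $\ag$ in $A$
(Theorem~\ref{theo:exact}). For arbitrary $R$, the least exponent needed to
kill the cokernel lies between $c(G)-1/(p-1)$ and $c(G)$. The lower value
occurs for every $K$ with $e\geq p$ (Proposition~\ref{prop:large}).
\end{enumerate}

Given (b), the first assertion of (a$'$) is fairly formal. The work is in
(b$'$). We use Dieudonn\'e theory over the quotient of a perfectoid ring by
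$p^j$ to recognize the $G$-torsors that are trivial modulo $p^j$. Their
generic fibres are then governed by Artin--Schreier--Witt equations whose
coefficients are periods divided by $\mu$.

\section{Dieudonn\'e theory}

\subsection{}\label{par:not}
Throughout, $S$ is a nonzero perfectoid $\OO_{\Cp}$-algebra, without
$p$-torsion and integrally closed in $S[1/p]$, and $C$ is a complete
algebraically closed extension of $\Cp$. We shall take for $S$ the $p$-adic
completion of $\tilde R$ (see \cite[Lemma 3.10]{BMS}), or $\OO_C$, or
$\OO_C\langle U_1^{1/p^\infty},\dots,U_r^{1/p^\infty}\rangle$.
The tilt $S^\flat$ is integrally closed in $S^\flat[1/\varpi]$. Put
$A=W(S^\flat)$, $A_n=A/p^n$, $\xi=\mu/\phi^{-1}(\mu)$ and $\txi=\phi(\xi)$.
Both $\xi$ and $p-[\varpi]$ generate the kernel of $\theta:A\to S$. Fix
compatible rational powers $\varpi^j$, and put $p^j=\theta([\varpi^j])$. The
elements $\mu$, $\xi$, $\txi$, $[\varpi^j]$ are nonzerodivisors in $A_n$ and
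units in $A_n[1/\mu]=W_n(S^\flat[1/\varpi])$.

A \emph{point} of $S$ is an $\OO_{\Cp}$-algebra map $s:S\to\OO_C$. It induces
$s^\flat:S^\flat[1/\varpi]\to C^\flat$. Since $S^\flat[1/\varpi]$ is a uniform
Banach algebra, each of its maximal ideals is the kernel of some $s^\flat$, and
the $s^\flat$ are jointly injective. Moreover, if all the $s^\flat(z)$ are
integral, then $z$ is power-bounded and $\varpi^jz\in S^\flat$ for all $j>0$.

\subsection{}\label{par:ALB}
We use the following results of Ansch\"utz and Le Bras
\cite[Theorem 4.74, Corollary 4.49, \S4.3, \S5.1]{ALB}. Over perfectoid rings,
the classification is due to Lau \cite{Lau} for $p\geq3$, and for
Barsotti--Tate groups also to Scholze and Weinstein.
\begin{enumerate}
\item[(i)] Let $(\Delta,I)$ be the initial prism of a quasi-regular
semiperfectoid ring, such as $S$ or $S/p^j$. There is a fully faithful
contravariant functor $H\mapsto M(H)$, compatible with base change, from
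Barsotti--Tate groups over this ring to finite projective $\Delta$-modules with
a semilinear endomorphism $\phi$. One has $M(\Q_p/\Z_p)=(\Delta,\phi)$. Over a
perfect field, $M$ is the usual Dieudonn\'e functor.
\item[(ii)] For $S$, the prism is $(A,\txi)$, where $A/\txi\simeq S$ through
$\theta\phi^{-1}$. The essential image consists of the modules for which $\txi$
kills $M/\phi(M)$. The module $M(H)\otimes_A\Acris$ is functorially isomorphic
to the value $\D(H)_{\Acris}$ of the Dieudonn\'e crystal of \cite{BBM}.
\item[(iii)] Finite locally free $S$-groups $G$ of $p$-power order are
anti-equivalent, compatibly with base change, to triples $(M,\phi,\psi)$. Here
$M=M(G)$ is a finitely presented $A$-module of projective dimension $\leq1$
killed by a power of $p$, the map $\psi$ is $\phi^{-1}$-linear,
$\phi\psi=\txi$ and $\psi\phi=\xi$. If $G$ is the kernel of an isogeny
$H_0\to H_1$, then $M(G)=\Coker(M(H_1)\to M(H_0))$, functorially.
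\end{enumerate}
A complex $0\to H'\to H\to H''\to0$ of Barsotti--Tate groups over $S$ is exact
if and only if its image under $M$ is. Indeed, both conditions can be tested
at the closed points of $\Spec S$, whose residue fields are perfect of
characteristic $p$.

\subsection{Covariant modules}\label{par:cov}
Put $N(H)=\Hom_A(M(H),A)$ and $N(G)=\Hom_A(M(G),A[1/p]/A)$. On each of them
define a $\phi^{-1}$-linear operator $V$ by
$$\langle m,V\nu\rangle=\phi^{-1}\langle\phi m,\nu\rangle .$$
Then $\xi N\subset VN$, and $V$ is bijective on $N(G)[1/\mu]$. If $G$ is the
kernel of $H_0\to H_1$, then $N(G)=\Coker(N(H_0)\to N(H_1))$.

The duality $\Hom_A(-,A[1/p]/A)$ is an involution on the modules in (iii) and
commutes with base change. In particular these modules embed in powers of some
$A_n$, so they have no $\mu$-torsion, and $\psi$ is determined by $\phi$. Hence
$G\mapsto(N(G),V)$ is fully faithful. As $N(\Z/p^n)=(A_n,\phi^{-1})$, we get
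$G(S)=N(G)^{V=1}$.

From now on $G$ is an $S$-group killed by $p^n$ whose generic fibre is
identified with a constant group $T$, so that $T\subset G(S)$. In the setting
of the introduction, $T=G(\tilde R)$. Write $N=N(G)$, and let
$\iota:T\otimes A\to N$ be the linear extension of $T\subset N^{V=1}$.
A \emph{character} is a homomorphism $\chi:T\to\Z/p^n$. We extend it linearly
to $T\otimes A[1/\mu]\to A_n[1/\mu]$. By Teichm\"uller expansion, an element of
$T\otimes A[1/\mu]$ lies in $T\otimes A$ if and only if every character sends
it into $A_n$.

The next two statements are the form of (b) that we need. They are essentially
known.

\begin{lemm}\label{lemm:int}
A finitely generated $A$-submodule of $A_n[1/\mu]$ that is stable under $\phi$
is contained in $A_n$.
\end{lemm}
\begin{proof}
By induction on $n$, it has generators $y_i+p^{n-1}[z_i]$ with $y_i\in A_n$.
Stability gives $z_i^p\in S^\flat+\sum_kS^\flat z_k$. The $z_i$ therefore
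generate a finite $S^\flat$-algebra, and so belong to $S^\flat$.
\end{proof}

\begin{prop}\label{prop:lattice}
The map $\iota[1/\mu]$ is bijective. Under this identification
$V=1\otimes\phi^{-1}$ and $T\otimes A\subset N\subset\mu^{-1}(T\otimes A)$.
\end{prop}
\begin{proof}
Suppose first that $S=\OO_C$. Then $N[1/\mu]$ is a finite $W_n(C^\flat)$-module
on which $V$ is bijective. Since $C^\flat$ is algebraically closed, it is the
tensor product of $W(C^\flat)$ with its $V$-invariants. An invariant is a
$\phi$-equivariant map $M(G)\to A_n[1/\mu]$. By Lemma~\ref{lemm:int} it has
values in $A_n$, so it lies in $N^{V=1}=T$. Hence $\iota[1/\mu]$ is bijective.
For general $S$, apply this at every point. Surjectivity follows from
Nakayama's lemma, and injectivity from the joint injectivity of the $s^\flat$.

Finally, $\xi N\subset\phi^{-1}(N)$ gives
$\phi(\mu N)=\mu\txi\,\phi(N)\subset\mu N$. Lemma~\ref{lemm:int} then shows that
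$\chi(\mu N)\subset A_n$ for every character $\chi$.
\end{proof}

\subsection{Extensions that split modulo $p^j$}
Fix a rational number $j>0$ and put $a=\varpi^j$. The ideal $[a]^pA$ is a
$\delta$-ideal, and the image of $[a]^p$ in $A/\txi=S$ is the nonzerodivisor
$p^j$. Hence $(A/[a]^p,\txi)$ is a bounded prism over $S/p^j$. It is not the
initial one, but we shall see that it suffices to detect splittings. The
method is to iterate a divided Frobenius, as in the deformation theory of
windows and displays \cite{Lau,Ito}. Dieudonn\'e theory over truncated rings is
also the tool that Hattori \cite{Ha14} uses for the lower filtration.

\begin{lemm}\label{lemm:prism}
Let $(\Delta,\txi)$ be a bounded prism over $(A,\txi)$, and let
$x\in\txi\Delta$ satisfy $\delta(x)=0$. There is a sequence $(z_k)$ in
$\Delta$, tending to $0$, with $\txi z_0=x$ and $\txi z_{k+1}=\phi(z_k)$.
\end{lemm}
\begin{proof}
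It suffices to treat the universal case, the prismatic envelope of $(\txi,x)$
in the completed polynomial ring $A[x]^\wedge$ with $\delta(x)=0$. This
envelope is $(p,\txi)$-completely flat over $A$ \cite[Proposition 3.13]{BS}, so
$\Delta/\txi$ has no $p$-torsion. For $i\geq1$ we have
$\phi^i(\txi)\equiv p\pmod\txi$. Thus $\phi^i(\txi)$ is a nonzerodivisor modulo
every power of $\txi$.

Suppose that $z_0,\dots,z_k$ have been constructed. Then
$\txi\phi(\txi)\cdots\phi^k(\txi)z_k=x^{p^k}$, whence
$$\phi(\txi)\cdots\phi^{k+1}(\txi)\,\phi(z_k)=x^{p^{k+1}}\in\txi^{p^{k+1}}\Delta .$$
So $\phi(z_k)=\txi z_{k+1}$ with $z_{k+1}\in\txi^{p^{k+1}-1}\Delta$.
\end{proof}

\begin{theo}\label{theo:split}
Let $0\to H\to E\to\Q_p/\Z_p\to0$ be an extension of Barsotti--Tate groups over
$S$, with $N(H)$ free. It splits over $S/p^j$ if and only if
$1\in A=N(\Q_p/\Z_p)$ has a lift $\ell\in N(E)$ such that
$V\ell-\ell\in[a]N(H)$.
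\end{theo}
\begin{proof}
Evaluated on the prism $A/[a]^p$, a splitting gives a $\phi$-equivariant linear
form on $M(E)/[a]^p$. This form is an element of $N(E)/[a]^p$ above $1$. Lift it
to $\ell\in N(E)$ above $1$. For $m\in M(E)$ we have
$\langle\phi m,\ell\rangle\equiv\phi\langle m,\ell\rangle\pmod{[a]^p}$, that
is, $\langle m,V\ell-\ell\rangle\in[a]A$. Hence $V\ell-\ell$ lies in
$[a]N(E)\cap N(H)=[a]N(H)$.

Conversely, let $\ell$ be given. In a basis $(\nu_i)$ of $N(H)$, write
$$V\nu_i=\sum_k\phi^{-1}(\Lambda_{ik})\nu_k,\qquad
V\ell-\ell=[a]\sum_k\phi^{-1}(b_k)\nu_k .$$
Since $\xi N(H)\subset VN(H)$, there is a matrix $\Lambda^*$ over $A$ with
$\Lambda^*\Lambda=\txi$. Let $\Delta$ be the initial prism of $S/p^j$. For a row
vector $u$ over $\Delta$, the linear form $\ell+\sum u_i\nu_i$ on
$M(E)\otimes\Delta$ commutes with $\phi$ exactly when
\begin{equation}\label{eq:u}
\phi(u)=u\Lambda+[a]^pb .
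\end{equation}
Apply Lemma~\ref{lemm:prism} to $x=[a]^p\in\txi\Delta$. Put $b^{(0)}=b$,
$b^{(k+1)}=\phi(b^{(k)}\Lambda^*)$ and $u=-\sum_{k\geq0}z_kb^{(k)}\Lambda^*$.
Then
$$u\Lambda=-\sum_{k\geq0}\txi z_kb^{(k)}
=-[a]^pb-\sum_{k\geq0}\phi\bigl(z_kb^{(k)}\Lambda^*\bigr),$$
which is \eqref{eq:u}. By \ref{par:ALB}(i), the linear form comes from a
morphism $\Q_p/\Z_p\to E$ over $S/p^j$. This morphism is a section, because
the form lies above $1$.
\end{proof}

\section{Kernel and cokernel of the period map}

\subsection{}
A \emph{thickening} of $S$ is a $p$-adically complete ring $B$ without
$p$-torsion, with a surjection $B\to S$ whose kernel has divided powers. The
initial one is $\Acris$, the $p$-adic completion of $A[\xi^k/k!]_{k\geq1}$. In
this ring $t/\mu$ is a unit \cite[\S5.2]{Fo94}. The construction of
\cite[2.4, 3.4]{CL} gives a pairing
$\langle\ ,\ \rangle:G(S)\times\D(G)_B\to B/p^n$ and a map
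$$\Phi_{G,B}:T\otimes B\longrightarrow\Hom_B(\D(G)_B,B\otimes\Q_p/\Z_p).$$
For $B=\Acris(\tilde R/R)$, this is $\Phi_G$. The duality used in \cite{CL}
requires $B$ to have no $p$-torsion. Should $\Acris(\tilde R/R)$ have some, we
replace it by the completion of its torsion-free quotient; this does not
change the target of $\Phi_G$.

\begin{lemm}\label{lemm:comp}
The target of $\Phi_{G,B}$ is isomorphic to $N\otimes_AB$, functorially in $B$
and in the group $G$ killed by $p^n$, in such a way that
$\Phi_{G,B}=\iota\otimes B$.
\end{lemm}
\begin{proof}
Locally on $\Spec S/p$, Raynaud's theorem \cite[3.1.1]{BBM} makes $G$ the kernel
of an isogeny $H_0\to H_1$ of Barsotti--Tate groups, and $\D(G)$ is the cokernel
of $\D(H_1)\to\D(H_0)$ \cite[\S3.3]{BBM}. Thus \ref{par:ALB}(ii) and (iii) give
$M(G)\otimes B\simeq\D(G)_B$. Given $f:G\to G_1$ and embeddings $G\subset H_0$
and $G_1\subset H_0'$, embed $G$ in $H_0\times H_0'$ by $(1,f)$. The two
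projections show that the isomorphism is independent of the embedding and
functorial. So the local isomorphisms glue.

Dualizing a projective resolution of length one of $M(G)$ now identifies the
target with $N\otimes B$. Both $\Phi_{G,B}$ and $\iota\otimes B$ are functorial
in $G$, so they are determined by the case $G=\Z/p^n$. In that case both are
bijective. They therefore differ by a unit of $\Acris/p^n$ independent of $G$,
which we absorb into the identification.
\end{proof}

\begin{defi}
We put $Q=N/(T\otimes A)$ and $\ag=\operatorname{Ann}_A(Q)$.
\end{defi}
Thus $w\in\ag$ if and only if $w\chi(N)\subset A_n$ for every character $\chi$.
By Proposition~\ref{prop:lattice}, $\ag$ contains $\mu$ and $p^n$.

\subsection{A small thickening}\label{par:small}
Let $K_0$ be the maximal absolutely unramified subfield of $K$, and $\pi$ a
uniformizer of $K$. Put $A_K=\OO_K\otimes_{\OO_{K_0}}A$. The kernel of
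$A_K\to S$ is generated by $\eta=\pi-[\pi^\flat]$, a nonzerodivisor modulo $p$.
The initial thickening among $\OO_K$-algebras is the $p$-adic completion
$\AcrisK$ of $A_K[\eta^k/k!]_{k\geq1}$.

\emph{If $e\leq p-1$, then $A_K/\mu$ is a thickening of $S$.} Indeed, this ring
is $p$-adically complete and has no $p$-torsion. In it,
$\sigma=[\eps^{1/p}]$ satisfies $\sigma^p=1$, so
$(\sigma-1)^p\in p(\sigma-1)\Z[\sigma]$. Also $\pi^p\in p\pi\OO_K$. Hence the
ideal $J=(\pi,\sigma-1)$ is stable under $x\mapsto x^p/p$, and therefore has
divided powers. It contains $\eta$, because
$v(\pi^\flat)=1/e\geq1/(p-1)=v(\eps^{1/p}-1)$. Since $S$ has no $p$-torsion,
the divided powers of $\eta$ lie in the ideal $(\eta)$.

Applying this to $K_0$, we see that $A/\mu$ is always a thickening. So there is
a map of $A$-algebras $\Acris\to A/\mu$, and it kills $t$.

\subsection{The multiplicative group}\label{par:mult}
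Take $G=\bmu_{p^n}$ and identify $T$ with $\Z/p^n$ by $\zeta_{p^n}$. The periods
of $G$ are multiples of $t$ \cite[3.5]{CL}, so $\iota\otimes A/\mu=0$, that is,
$A_n\subset\mu N$. With Proposition~\ref{prop:lattice}, this gives
$$N(\bmu_{p^n})=\mu^{-1}A_n .$$
For any $G$ we have $G'(S)=G'(S[1/p])$. So a character $\chi$ defines a point
$\hat\chi:G\to\bmu_{p^n}$ of $G'$, with $\hat\chi(x)=\zeta_{p^n}^{\chi(x)}$ for
$x\in T$. The map $N(\hat\chi)$ is $\chi:N\to\mu^{-1}A_n$, since the two agree on
$T$.

\begin{theo}\label{theo:ann}
{\upshape(i)} For every thickening $B$,
$$\Ker\Phi_{G,B}\simeq\Tor_1^A(Q,B),\qquad\Coker\Phi_{G,B}\simeq Q\otimes_AB .$$
In particular, both are killed by $\ag$.

{\upshape(ii)} Let $w\in A$ and let $\chi$ be a character. Then
$w\chi(N)\subset A_n$ if and only if $w\langle\hat\chi,\omega\rangle$ is
divisible by $t$ in $\Acris/p^n$ for every $\omega\in\D(G')_{\Acris}$. Hence
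$\ag$ is the ideal described in the introduction.
\end{theo}
\begin{proof}
The module $N$ is the cokernel of a map of finite projective modules that
becomes bijective on inverting $p$. As $B$ has no $p$-torsion,
$\Tor_1^A(N,B)=0$. Now (i) follows from Lemma~\ref{lemm:comp}.

Crystalline duality (\cite[5.2.7]{BBM}, \cite[Corollaire 2.7]{CL}) gives a
functorial isomorphism $\D(G')_B\simeq N\otimes B$. It turns the map
$\langle\hat\chi,\cdot\rangle:\D(G')_B\to\D(\Z/p^n)_B$ into
$N(\hat\chi)\otimes B$. By \ref{par:mult}, the periods of $\hat\chi$ thus form
the ideal of $B/p^n$ generated by the ideal $\mu\chi(N)$ of $A_n$. It remains to
note that an element of $A_n$ is divisible by $\mu$ if and only if it is
divisible by $t$ in $\Acris/p^n$. One direction holds because $t/\mu$ is a unit,
and the other by means of the map $\Acris\to A/\mu$.
\end{proof}

In small ramification these modules can be written down. We use a variant of
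Fontaine's description of $\Acris$ by the divided powers of $t^{p-1}/p$
\cite[\S5.2]{Fo94}.

\begin{theo}\label{theo:exact}
Suppose that $e\leq p-1$, and put $Q_K=Q\otimes_AA_K$. For $B=\AcrisK$ there are
isomorphisms of $A_K$-modules
$$\Ker\Phi_{G,B}\simeq\bigoplus_{k\geq1}Q_K[pk],\qquad
\Coker\Phi_{G,B}\simeq Q_K\oplus\bigoplus_{k\geq1}Q_K/pkQ_K ,$$
where $Q_K[m]$ is the kernel of multiplication by $m$. Both modules have
annihilator exactly $\ag$ in $A$. This last assertion also holds for
$B=\Acris(\tilde R/R)$ if $R$ is $p$-adically formally smooth over $\OO_K$.
\end{theo}
\begin{proof}
Write $x^{[k]}=x^k/k!$. By \ref{par:small}, there are $w,\beta\in A_K$ with
$\eta^p=p\eta w+\mu\beta$. Put $\tau=\mu\beta/p=\eta^p/p-\eta w$. We claim that
the subrings $\mathcal D=A_K[\eta^{[k]}]_k$ and $\mathcal D'=A_K[\tau^{[k]}]_k$
of $A_K[1/p]$ are equal. The element $\tau$ lies in the divided power ideal of
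$\mathcal D$, so $\mathcal D'\subset\mathcal D$. If $m=pk+r$ with $k\geq1$ and
$0\leq r<p$, then $\eta^{[m]}$ is a unit multiple of
$$\eta^r(\eta^p/p)^{[k]}=\eta^r\sum_{i=0}^k\tau^{[k-i]}w^i\eta^{[i]} .$$
So $\eta^{[m]}\in\mathcal D'$ by induction on $m$, and the claim follows.

Let $A_K\langle Z\rangle=\bigoplus_kA_KZ^{[k]}$ be the divided power polynomial
ring. Modulo $p$, the element $pZ-\mu\beta$ is the nonzerodivisor $-\eta^p$. So
the quotient by this element has no $p$-torsion, and it becomes $A_K[1/p]$ on
inverting $p$. We obtain a free resolution of $A$-modules
$$0\longrightarrow A_K\langle Z\rangle\xrightarrow{\ pZ-\mu\beta\ }
A_K\langle Z\rangle\longrightarrow\mathcal D\longrightarrow0 .$$
Since $B/p^n=\mathcal D/p^n$, we have $\Phi_{G,B}=\iota\otimes\mathcal D$. As in
Theorem~\ref{theo:ann}, its kernel and cokernel are $\Tor_1^A(Q,\mathcal D)$ and
$Q\otimes\mathcal D$. Now $\mu Q=0$ and $pZ\cdot Z^{[k-1]}=pkZ^{[k]}$, which
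gives the two formulas. Each sum has a summand $Q_K\simeq Q^e$ (in the first,
take $k=p^{n-1}$), so its annihilator is $\ag$.

If $R$ is formally smooth, the map $R\to S$ lifts to the $(p,\eta)$-adically
complete ring $A_K$. By the universal property, $\AcrisK\to\Acris(\tilde R/R)$
then has an $A$-linear retraction. The two modules just computed are therefore
direct summands of $\Ker\Phi_G$ and $\Coker\Phi_G$.
\end{proof}

We can now say for which groups the bound $t$ is the best possible.

\begin{prop}\label{prop:t}
Let $S=\OO_C$. Then $\ag=(\mu,p^n)$ if and only if $\bmu_{p^n}$ is a direct
factor of $G$.
\end{prop}
\begin{proof}
The condition is sufficient by \ref{par:mult}. Conversely, suppose that
$\ag=(\mu,p^n)$. The finitely generated ideal $I=\sum_\chi\mu\chi(N)$ of $A_n$
then has annihilator zero in $A_n/\mu$. This ring is local, and every element of
its maximal ideal is nilpotent. If $I$ were a proper ideal, its image would be
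nilpotent and would have a nonzero annihilator. So $N(\hat\chi)$ is surjective
for some $\chi$.

Let $\kappa$ be the residue field of $C$. The map
$p^{n-1}N(\hat\chi)\otimes W(\kappa)$ is nonzero, so $\hat\chi$ has order $p^n$
in $G'(\kappa)$. This is the group of points of the \'etale quotient of $G'$,
and it is killed by $p^n$. Hence some homomorphism $G'\to\Z/p^n$ sends $\hat\chi$
to $1$, and $\Z/p^n$ is a direct factor of $G'$.
\end{proof}

\section{Comparison with the ramification filtration}

\subsection{The Abbes--Saito filtration}\label{par:AS}
Let $G$ be a group over $\OO_C$, with $T=G(\OO_C)$, and let $j>0$ be rational.
Embed $G$ in a smooth $\OO_C$-scheme, and consider the tube on which the
equations of $G$ have valuation $\geq j$. The subgroup $G^j\subset T$ consists of
the points in the same connected component of the tube as $0$. It does not
depend on the embedding (\cite[\S3]{AS}, \cite[\S2]{AM}). For a group coming
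from $\OO_K$, the index used in these references is $ej$.

We use an embedding in a projective abelian scheme $X$ \cite[3.1.1]{BBM}, with
quotient $f:X\to Y$. Choose coordinates on the formal group of $Y$. Let $y_j$ be
the point of $Y$ over $\OO_C\langle U_1,\dots,U_r\rangle$ with coordinates
$p^jU_i$; it is universal among points congruent to $0$ modulo $p^j$ over
$p$-adically complete flat $\OO_C$-algebras. The tube is the generic fibre of
$f^{-1}(y_j)$. It is an \'etale $T$-torsor over the closed unit polydisc, with
monodromy group $G^j$. For a character $\chi$, we therefore have
\begin{equation}\label{eq:tube}
\chi(G^j)=0\iff\chi_*f^{-1}(y_j)\text{ is trivial over }
C\langle U_1,\dots,U_r\rangle .
\end{equation}
Put $c(\chi)=\inf\{j>0:\chi(G^j)=0\}$ and $c(G)=\max_\chi c(\chi)$. For example,
the radius of convergence of the binomial series gives
$c(\bmu_{p^n})=n+1/(p-1)$. Let $\mathfrak m^\flat$ be the maximal ideal of
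$\OO_C^\flat$.

\begin{theo}\label{theo:AS}
Let $G$ be a finite locally free $\OO_C$-group killed by $p^n$, and $\chi$ a
character. For every rational $j>0$,
$$\chi(G^j)=0\iff[\varpi^j]\,\chi(N)\subset W_n(\mathfrak m^\flat).$$
Consequently, for $b\in\OO_C^\flat$, the following are equivalent:
\begin{enumerate}
\item[(i)] $v(b)\geq c(\chi)$;
\item[(ii)] $[b]\chi(N)\subset A_n$;
\item[(iii)] the product of $[b]$ with every period of $\hat\chi$ is divisible by
$t$ in $\Acris/p^n$.
\end{enumerate}
\end{theo}

We first reduce to the case $X=Y$, $f=p^n$. Let $g:Y\to X$ be the isogeny with
$fg=p^n$. It induces a map $Y[p^n]\to G$, along which $[p^n]^{-1}(y_j)$ pushes
out to $f^{-1}(y_j)$. The map $N(Y[p^n])\to N(G)$ is surjective, since by
\ref{par:cov} both are compatibly quotients of $N(Y[p^\infty])$. Replacing
$(G,\chi)$ by $(Y[p^n],\chi g)$ therefore changes neither side of the first
equivalence.

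So let $H=Y[p^\infty]$ and $G=H[p^n]$. In the next two lemmas $S$ is an
$\OO_C$-algebra as in \ref{par:not}, and $A=W(S^\flat)$. For an extension $E$ of
$\Q_p/\Z_p$ by $H_S$, let $P_E$ be the fibre of $E[p^n]\to\Z/p^n$ above $1$. It
is a $G$-torsor.

\begin{lemm}\label{lemm:tors}
A $G$-torsor over $S$ is of the form $[p^n]^{-1}(y)$, with $y\in Y(S)$ congruent
to $0$ modulo $p^j$, if and only if it is of the form $P_E$ with $E$ split over
$S/p^j$.
\end{lemm}
\begin{proof}
Given $y$, take for $E$ the Barsotti--Tate group of the $1$-motive $[\Z\to Y]$,
$1\mapsto y$. Explicitly,
$E[p^m]=\{(u,k)\in Y\times\Z:p^mu=ky\}/\Z(y,p^m)$. Then $P_E=[p^n]^{-1}(y)$, and
$E$ splits wherever $y=0$.

Conversely, if $E$ splits over $S/p^j$, then $P=P_E$ has a point $x$ over
$S/p^j$. The $G$-equivariant maps $P\to Y$ form a $Y$-torsor, represented by the
smooth projective $S$-scheme $(P\times Y)/G$. As $S$ is complete, the equivariant
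map over $S/p^j$ sending $x$ to $0$ lifts to $u:P\to Y$. The map $p^nu$ is
$G$-invariant, so it is a point $y\in Y(S)$. This point is zero modulo $p^j$,
and $u$ identifies $P$ with $[p^n]^{-1}(y)$.
\end{proof}

The following criterion is in the spirit of the formula of
\v Cesnavi\v cius and Scholze for the flat cohomology of perfectoid rings
\cite[\S4.1]{CS}.

\begin{lemm}\label{lemm:ASW}
Let $\ell\in N(E)$ lift $1$. The torsor $\chi_*P_E$ is trivial over $S[1/p]$ if
and only if $\chi(V\ell-\ell)=\phi^{-1}(w)-w$ for some $w\in\mu^{-1}A_n$.
\end{lemm}
\begin{proof}
The torsor is trivial if and only if $\chi$ extends to a homomorphism
$E[p^n]\to\Z/p^n$ over $S[1/p]$. The Cartier dual of $E[p^n]$ is finite over $S$,
and $S$ is integrally closed in $S[1/p]$. So this holds if and only if $\hat\chi$
extends to $E[p^n]\to\bmu_{p^n}$ over $S$. By full faithfulness and
\ref{par:mult}, it is the same to extend $\chi:N(G_S)\to\mu^{-1}A_n$ to a
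$V$-equivariant linear map on $N(E)/p^n=N(G_S)\oplus A_n\ell$. If $w$ is the
image of $\ell$, equivariance is the stated equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:AS}]
Put $a=\varpi^j$. Suppose first that $[a]\chi(N)\subset W_n(\mathfrak m^\flat)$.
As $N$ is finitely generated, $[a]\chi(N)\subset[b]W_n(\OO_C^\flat)$ for some
$b\in\mathfrak m^\flat$. Take
$S=\OO_C\langle U_1^{1/p^\infty},\dots,U_r^{1/p^\infty}\rangle$. By
Lemma~\ref{lemm:tors} and Theorem~\ref{theo:split}, we have $[p^n]^{-1}(y_j)=P_E$
over $S$, and there is a lift $\ell$ with $V\ell-\ell\in[a]N(H_S)$. Then
$\rho=\chi(V\ell-\ell)$ lies in $[b]W_n(S^\flat)$. So
$w=\sum_{k\geq1}\phi^k(\rho)$ converges, and $\phi^{-1}(w)-w=\rho$. By
Lemma~\ref{lemm:ASW}, the torsor in \eqref{eq:tube} has a section over $S[1/p]$.

The group $\Z_p(1)^r$ acts on $S[1/p]$ with invariants
$C\langle U_1,\dots,U_r\rangle$, and it fixes the origin. The section and its
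conjugates agree at the origin. They agree everywhere, since the torsor is
finite \'etale and $S[1/p]$ is a domain. So the section descends to the
polydisc, and $\chi(G^j)=0$.

Conversely, suppose that $\chi(G^j)=0$. Let $\nu\in N(H)$, and write
$z=[a]\chi(\nu)=\sum_{i<n}p^i[z_i]$ with $z_i\in C^\flat$. We must show that
every $z_i$ lies in $\mathfrak m^\flat$. Take
$S=\OO_C\langle U^{1/p^\infty}\rangle$, whose tilt is
$\OO_C^\flat\langle U^{1/p^\infty}\rangle$. Extend $V$ to
$N'=N(H_S)\oplus A\ell$ by
$$V\ell=\ell+[aU]\nu .$$
Since $\xi\ell=V(\txi\ell)-\xi[aU]\nu$, we have $\xi N'\subset VN'$. By
\ref{par:ALB}, $N'=N(E)$ for an extension $E$ of $\Q_p/\Z_p$ by $H_S$. By
Theorem~\ref{theo:split}, $E$ splits over $S/p^j$. By Lemma~\ref{lemm:tors}, $P_E$
is then a pullback of $[p^n]^{-1}(y_j)$, so $\chi_*P_E$ is trivial over $S[1/p]$.
Lemma~\ref{lemm:ASW} now gives
$$[U]z=w-\phi(w)\quad\text{for some }w\in W_n(S^\flat[1/\varpi]).$$

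Assume that some $z_i$ is not in $\mathfrak m^\flat$, and take $i$ minimal. The
terms $p^k[Uz_k]$ with $k<i$ are in the image of $1-\phi$, by a convergent series
as above, so we may remove them. Then $w$ is fixed by $\phi$ modulo $p^i$, hence
congruent to an integer, which we subtract. Dividing by $p^i$ and reducing modulo
$p$, we obtain
$$z_iU=h-h^p,\qquad h=\sum_qh_qU^q\in C^\flat\langle U^{1/p^\infty}\rangle .$$
Thus $h_q=h_{q/p}^p$ for $q\neq1$, and $z_i=h_1-h_{1/p}^p$. For $k\geq0$ it
follows that $h_{p^k}=h_1^{p^k}$ and $h_{p^{-k-1}}=h_{1/p}^{1/p^k}$. Both
sequences must tend to $0$. This forces $h_1\in\mathfrak m^\flat$ and
$h_{1/p}=0$. So $z_i\in\mathfrak m^\flat$, a contradiction. The first
equivalence is proved.

Finally, let $\gamma$ be the largest of $0$ and the numbers $-v(z_i)$, where
$\sum p^i[z_i]$ runs through a finite set of generators of $\chi(N)$. We have
shown that $\chi(G^j)=0$ exactly when $j>\gamma$. Hence $\gamma=c(\chi)$, and (i)
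is equivalent to (ii). The equivalence with (iii) is
Theorem~\ref{theo:ann}(ii).
\end{proof}

We return to a group $G$ over a general $S$, and put $c(G)=\sup_sc(G_s)$, where
$s$ runs through the points of $S$.

\begin{coro}\label{coro:cond}
One has $[\varpi^j]\in\ag$ for $j>c(G)$, and $[\varpi^j]\notin\ag$ for
$0\leq j<c(G)$. In particular, for every thickening $B$ and every $j>c(G)$, the
element $[\varpi^j]$ kills the kernel and the cokernel of $\Phi_{G,B}$.

Suppose that $S$ contains all the power-bounded elements of $S[1/p]$, as $\OO_C$
does. Then, for $b\in S^\flat$, one has $[b]\in\ag$ if and only if
$v(s^\flat(b))\geq c(G_s)$ for every point $s$.
\end{coro}
\begin{proof}
The condition $[b]\in\ag$ says that $bz\in S^\flat$ for each Teichm\"uller
coordinate $z$ of a generator of one of the $\chi(N)$. The formation of $N$
commutes with base change. So, by Theorem~\ref{theo:AS}, the $s^\flat(bz)$ are
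all integral if and only if $v(s^\flat(b))\geq c(G_s)$. We conclude by the last
sentence of \ref{par:not} and Theorem~\ref{theo:ann}(i).
\end{proof}

\subsection{Large ramification}
One would like Theorem~\ref{theo:exact} to hold for every $K$. The next
proposition shows that its hypothesis on $e$ is necessary, and gives the
largest possible loss in the exponent.

\begin{prop}\label{prop:large}
{\upshape(i)} Let $B$ be any thickening. If $[\varpi^j]$ kills
$\Coker\Phi_{G,B}$, then $j\geq c(G)-1/(p-1)$.

{\upshape(ii)} Suppose that $e\geq p$. Let $B=\Acris(\tilde R/R)$ and
$G=\bmu_{p^p}$. The kernel and the cokernel of $\Phi_{G,B}$ are killed by
$[\varpi^j]$ for $j=p=c(G)-1/(p-1)$.
\end{prop}
\begin{proof}
(i) The module $Q\otimes B$ surjects onto $Q/\xi Q$, and hence onto $N/VN$. So
$[\varpi^j]N\subset VN$. Put $r_k=[\varpi^{1/p^k}]$. Applying $V^k$, we see that
both $[\varpi^j]$ and $p-r_k$ map $V^kN$ into $V^{k+1}N$. Fix $m$, and let $i,k$
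range from $0$ to $m$. Each product $[\varpi^j]\prod_{k\neq i}(p-r_k)$ maps $N$
into $V^{m+1}N$. In Lagrange's identity
$$1=\sum_i\prod_{k\neq i}\frac{p-r_k}{r_i-r_k},$$
the $i$-th denominator is a unit multiple of $r_i^i\,r_{i+1}\cdots r_m$. It
divides $r_1\cdots r_m$, which divides $[\varpi^{1/(p-1)}]$. Hence
$[\varpi^{j+1/(p-1)}]N\subset V^{m+1}N$. Choose $l$ with $[\varpi^l]Q=0$. Then
$[\varpi^{l/p^{m+1}}]V^{m+1}N\subset T\otimes A$. Corollary~\ref{coro:cond} gives
$c(G)\leq j+1/(p-1)+l/p^{m+1}$, and we let $m$ tend to infinity.

(ii) We have $\eta^p\in pB$ and $p\in\pi^p\OO_K$, so
$[\pi^\flat]^p=(\pi-\eta)^p\in\pi^pB$. Raising to the power $e$ gives
$[\varpi^p]\in p^pB$. This element kills the source and the target of
$\Phi_{G,B}$.
\end{proof}

\section{Remarks and perspectives}

Theorem~\ref{theo:AS} translates bounds on periods into bounds on ramification,
and conversely. The inclusion $(\mu,p^n)\subset\ag$, which is Chambert-Loir's
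theorem, gives $c(G)\leq c(\bmu_{p^n})=n+1/(p-1)$. This is Fontaine's
ramification bound \cite{Fo85}, in the form proved by Hattori \cite{Ha06}. In the
other direction, for $G$ over $\OO_K$, Tian \cite{Ti12} proved that
$c(G)\leq p\deg(G)/(p-1)$, where $\deg(G)$ is the length of $\omega_G$ divided by
$e$. So $[\varpi^{p\deg(G)/(p-1)}]$ kills the kernel and the cokernel of
$\Phi_G$.

For $n=1$ and $R=\OO_K$, Theorem~\ref{theo:AS} is essentially a restatement of
the results of Tian, Fargues and Hattori recalled in (c). In this case $Q$ is a
direct sum of cyclic $\OO_{\Cp}^\flat$-modules. It follows that the annihilator
of $\Coker\Phi_G$ in $\AcrisK$ is exactly $(p,[\varpi^{c(G)}])$, whatever $e$ may
be.

Two questions remain. When $e\geq p$ and $n\geq2$, we have not determined the
exact annihilators over $\AcrisK$; we only have the formulas of
Theorem~\ref{theo:ann} and the bounds of Corollary~\ref{coro:cond} and
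Proposition~\ref{prop:large}. Nor do we treat the logarithmic group schemes
proposed at the end of \cite{CL}. Our arguments need the group only over $S$, so
we expect them to apply to logarithmic groups that become classical there.

\end{document}
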